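\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\newcommand{\hR}{\widehat R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{A Markov chain behind every BMV-measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for all hermitian matrices $A,B$ the function $\tr\exp(A-zB)$ is
the Feynman-Kac trace of a Markov chain with finitely many states. This
strengthens Stahl's theorem, the former BMV-conjecture. We also determine when
one chain gives the BMV-density at all temperatures.
\end{abstract}
\maketitle

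\section{Introduction and Results}

Our purpose is to remove the signs from the stochastic representation of the
Bessis-Moussa-Villani (BMV) measure, for all hermitian matrices of any
dimension.

\begin{definition}
A \textbf{pair} $(A,B)$ consists of a complex $d\times d$ matrix $A=(a_{ij})$
and a real matrix $B=\diag(b_1,\dots,b_d)$. We put
\[
\phi^{A,B}(z):=\tr\exp(A-zB),\qquad p^{A,B}(\lambda,z):=\det(\lambda-A+zB).
\]
By the Dyson expansion, $\phi^{A,B}$ is the Laplace transform of a measure
\begin{equation}\label{mu}
\mu^{A,B}(dx)=\sum_{t}\tr\exp(A_t)\,\delta_t(dx)+\psi^{A,B}(x)\,dx .
\end{equation}
Here $t$ runs through the eigenvalues of $B$, and $A_t$ is the principal
submatrix on the indices with $b_i=t$. The pair is \textbf{hermitian} if
$A=A^*$. It is a \textbf{Markov pair} if $A$ is real and $a_{ij}\geq0$ for
$i\neq j$.
\end{definition}

Any two hermitian matrices form a hermitian pair in a suitable basis. For a
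Markov pair, $A$ is the generator of a Markov chain $X$ plus a potential $a$,
and the Feynman-Kac formula
\begin{equation}\label{fk}
\phi^{A,B}(z)=\sum_iE_i\Bigl(\exp\Bigl(\int_0^1a(X_s)\,ds-z\int_0^1b_{X_s}\,ds
\Bigr)1_{\{X_1=i\}}\Bigr)
\end{equation}
exhibits $\mu^{A,B}$ as the image of a positive measure on loops.

Bessis, Moussa and Villani \cite{BMV} conjectured that $\mu^{A,B}\geq0$ for
hermitian pairs as well; see \cite{LS} for equivalent forms. Drmota,
Schachermayer and Teichmann \cite{DST} wrote $\mu^{A,B}$ as a sum over loops
with signed weights. They proved positivity for real $3\times3$ matrices under
two conditions, which we recall in the Appendix. Much more is known today.

\begin{enumerate}
\item Stahl \cite{St} proved the conjecture, see also \cite{Er}.
\item Hein\"avaara \cite{He} derived it from an explicit positive measure on the
plane. Refinements of this approach are given in \cite{DLV,RB}.
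\item There are versions for operators on Hilbert space \cite{PS} and for finite
von Neumann algebras \cite{PRT}.
\end{enumerate}

These results produce a positive measure, but no Markov chain. Signs can be
removed by doubling the state space, see for instance \cite{JGL}, but this adds
the trace of a second pencil to $\phi^{A,B}$. We prove that the case
\eqref{fk}, where positivity is evident, already contains every BMV-measure.

\begin{theorem}\label{T1}
For every hermitian pair $(A,B)$ there is a Markov pair $(A',B')$ of finite
dimension, where $B'$ has the same set of eigenvalues as $B$, such that
\[
\tr\exp(A-zB)=\tr\exp(A'-zB')\qquad\text{for all }z\in\mathbb C .
\]
\end{theorem}

One may ask for more, namely for one chain that works at every inverse
temperature $\tau$. Letting $\tau\to0$ shows that additional states must then
contribute additional atoms, so we compare the densities. Now there is an
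obstruction, and we determine it completely.

\begin{theorem}\label{T2}
For a hermitian pair $(A,B)$ the following are equivalent.
\begin{enumerate}
\item There is a Markov pair with $\psi^{\tau A',B'}=\psi^{\tau A,B}$ for all
$\tau>0$.
\item There is a Markov pair such that $p^{A',B'}$ is the product of $p^{A,B}$
and real linear factors.
\item $p^{A,B}$ is a product of real polynomials, monic in $\lambda$, each of
which has a simple largest zero $\lambda$ for every real $z$.
\end{enumerate}
In particular these conditions hold if the largest eigenvalue of $A-zB$ is
simple for all real $z$.
\end{theorem}

\begin{remark}
For real $3\times3$ matrices with $a_{12}a_{13}a_{23}<0$ and distinct $b_i$,
condition (3) fails exactly on one hypersurface, and the pairs of
\cite[Theorem 1]{DST} avoid it. On this hypersurface the chain of Theorem
\ref{T1} cannot be chosen reversible. See the Appendix.
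\end{remark}

\begin{remark}
Theorem \ref{T1} implies Stahl's theorem by \eqref{fk}. It is not an independent
proof, since the positivity in Proposition \ref{P1} is one of its ingredients.
We obtain no bound on the number of states.
\end{remark}

Both theorems are relatives of the theorem of Boyle and Handelman \cite{BH} on
the non-zero spectrum of a single non-negative matrix. We use the identity behind
Laffey's proof \cite{La} of that theorem, and matrices with polynomial entries as
in \cite{KOR}.

Section 2 introduces an algebra of loop weights, and Section 3 gives a criterion
for an element of it to come from a Markov pair. Theorem \ref{T1} is proved in
Section 4. The idea is to add a dominant summand with complex spectrum whose
trace vanishes at $\tau=1$. Theorem \ref{T2} is proved in Section 5.

\section{Representation of the Loop Series}

Fix \textbf{knots} $t_0<\dots<t_q$, $q\geq1$, and put $w_i=(\lambda+t_iz)^{-1}$.
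Let $R=\bigoplus_nR_n$ be the real algebra of rational functions generated by
the $w_i$, graded by the degree in the $w_i$. We call its elements polynomials.
Let $\hR$ be the algebra of formal sums $g=\sum_ng_n$ with $g_n\in R_n$, and
write
\[
\theta g=\sum_nng_n,\qquad g^{[s]}=\sum_ns^ng_n .
\]
If $i<j<k$ and $t_j=(1-\xi)t_i+\xi t_k$, then
$w_iw_k=(1-\xi)w_jw_k+\xi w_iw_j$. Applying this repeatedly to the two extreme
letters, we write any monomial of degree $n\geq1$ as a convex combination of
\begin{equation}\label{basis}
w_i^n,\qquad w_{i-1}^kw_i^l\quad(k,l\geq1,\ k+l=n).
\end{equation}
The Beta integral
\begin{equation}\label{beta}
\frac1{(\lambda+tz)^k(\lambda+t'z)^l}=\frac{(n-1)!}{(k-1)!\,(l-1)!}\int_0^1
\frac{(1-\xi)^{k-1}\xi^{l-1}\,d\xi}{(\lambda+((1-\xi)t+\xi t')z)^{n}}
\end{equation}
shows that every $g\in R_n$ has the form $g=\int(\lambda+xz)^{-n}\nu_g(dx)$. The
measure $\nu_g$ on $[t_0,t_q]$ is determined by its moments. It consists of atoms
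at the knots and a density $\nu_g(x)$, which is a polynomial of degree at most
$n-2$ between adjacent knots. The elements \eqref{basis} correspond to point
masses and Bernstein polynomials, so they form a basis of $R_n$.

The \textbf{atomic part} of $g\in\hR$ at $t_i$ is
$g_0+\sum_{n\geq1}\nu_{g_n}(\{t_i\})w_i^n$. It is obtained by setting $w_j=0$ for
$j\neq i$, so it is multiplicative in $g$.

We use two cones. The \textbf{coefficient cone} consists of the polynomials with
non-negative coefficients in the $w_i$, or equivalently in the basis
\eqref{basis}. The larger \textbf{measure cone} is defined by $g_0\geq0$ and
$\nu_{g_n}\geq0$ for all $n\geq1$. Both are closed in each $R_n$ and stable under
products.

For a pair such that the eigenvalues of $B$ are knots, put $W=(\lambda+zB)^{-1}$
and
\[
f^{A,B}=\det(1-AW)=\frac{p^{A,B}}{\det(\lambda+zB)},\qquad
-\log f^{A,B}=\sum_{n\geq1}\frac1n\tr(AW)^n .
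\]
The $n$-th term of this \textbf{loop series} is a sum over loops of length $n$,
with atoms $\frac1n\tr A_t^n$. Its density is given by Hein\"avaara's formula
\cite{He}, written in other coordinates. We include a short proof. Selecting
zeros by half-planes, as we do, is also the method of \cite{DLV,PRT}.

\begin{proposition}\label{P1}
Let $(A,B)$ be hermitian, $L=-\log f^{A,B}$, and let $x$ not be a knot. For real
$s$ put $\sigma(x,s)=\frac1{2\pi}\sum_j|\im z_j|$, where $z_1,\dots,z_d$ are the
zeros of $\det(s-A+z(B-x))$. Then
\begin{equation}\label{dens}
\nu_{L_n}(x)=(n-1)\int s^{n-2}\sigma(x,s)\,ds\qquad(n\geq2).
\end{equation}
Moreover $\sigma(x,s)=0$ unless $s=\langle A\xi,\xi\rangle$ and
$x=\langle B\xi,\xi\rangle$ for some unit vector $\xi$, and
\begin{equation}\label{mass}
\int\sigma(x,s)\,ds=\sum_{b_j<x<b_k}\frac{|a_{jk}|^2}{b_k-b_j}.
\end{equation}
\end{proposition}

\begin{proof}
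By translation let $x=0$. The assertion on the support follows by pairing
$(s-A+zB)\xi=0$ with $\xi$ when $z$ is not real.

For $\lambda>0$, the function $\tau\mapsto(1+i\tau t/\lambda)^{-n}$ is the
Fourier transform of the law of $t\Gamma/\lambda$, where $\Gamma$ is Gamma
distributed with parameter $n$. Since $E(1/\Gamma)=1/(n-1)$, Fourier inversion
gives $\frac1{2\pi}\int g(\lambda,i\tau)\,d\tau=\lambda^{1-n}\nu_g(0)/(n-1)$ for
$g\in R_n$, $n\geq2$. For $\lambda>\|A\|$ the zeros $z_j(\lambda)$ of
$p^{A,B}(\lambda,\cdot)$ are real, and
$f^{A,B}=\prod_j(z-z_j)/(z+\lambda/b_j)$. Hence
\begin{align*}
S(\lambda):=\sum_{n\geq2}\frac{\nu_{L_n}(0)}{(n-1)\lambda^{n-1}}
&=-\frac1{2\pi}\int\bigl(\log|f^{A,B}|+\operatorname{Re}\tr AW\bigr)
(\lambda,i\tau)\,d\tau\\
&=\frac12\sum_j\frac{\lambda-a_{jj}}{|b_j|}-\frac12\sum_j|z_j(\lambda)| .
\end{align*}
For $\im\lambda>0$ no zero is real, so $\sum_j\operatorname{sgn}(\im z_j)z_j$ is
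holomorphic there. It continues $\sum_j|z_j|$, because $z_j\sim-\lambda/b_j$ at
infinity. Thus $-\im S$ is a bounded harmonic function on the upper half-plane
with boundary values $\pi\sigma(0,\cdot)$. As $S(\infty)=0$, we get
$S(\lambda)=\int\sigma(0,s)(\lambda-s)^{-1}ds$, which is \eqref{dens}. The case
$n=2$ is \eqref{mass}.
\end{proof}

\section{Chains of Polynomials}

In this section $R_+$ is either of the two cones. For $g\in\hR$ we write
$g\geq0$ if all $g_n$ lie in $R_+$.

\subsection{From chains to matrices}

\begin{definition}
A \textbf{chain} for $f\in R$ is a sequence $P_0=1,P_1,\dots,P_N=f$ in $R$ with
\[
P_n-P_{n+1}=\sum_{j=0}^nr_{nj}P_j\qquad(0\leq n<N),
\]
where the $r_{nj}\in R_+$ have no constant term.
\end{definition}

\begin{lemma}\label{Lmat}
If $f$ has a chain, then $f=p^{A',B'}/\det(\lambda+zB')$ for a pair in which all
entries of $A'$ are non-negative. For the coefficient cone the eigenvalues of
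$B'$ are knots. If in addition all $r_{nj}$ have degree at most $N$, the dimension
is at most $C_qN^5$.
\end{lemma}

\begin{proof}
Let $S$ be the $N\times N$ matrix with ones on the superdiagonal, and
$r=(r_{nj})$. The matrix $1-S-r$ maps $(P_0,\dots,P_{N-1})^T$ to
$(0,\dots,0,f)^T$, so its determinant is $f$ by Cramer's rule. Hence
$f=\det(1-M)$, where $M=(1-S)^{-1}r$ has entries in $R_+$ without constant term.

Each entry of $M$ is a non-negative combination of monomials in letters
$(\lambda+tz)^{-1}$. For the coefficient cone use \eqref{basis}. For the measure
cone add knots until all densities have non-negative Bernstein coefficients. This
is possible by compactness: on a short interval with end point $x_0$, a non-zero,
non-negative polynomial is a power of $|x-x_0|$ times an almost constant positive
polynomial.

Take as states the letters of all these monomials. Put $a'_{\alpha\beta}=1$ if
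$\beta$ follows $\alpha$ in the same monomial. Put $a'_{\alpha\beta}=c$ if
$\alpha$ ends a monomial of some $M_{ij}$ and $\beta$ begins a monomial of some
$M_{jk}$ with coefficient $c$. All other entries are zero, and $B'$ records the
values $t$. Primitive loops of $M$ and of $A'(\lambda+zB')^{-1}$ correspond to
each other with equal weights, so the determinants agree. In the last case of the
lemma there are $N^2$ entries, each with $O(N^2)$ monomials of length at most $N$.
\end{proof}

Write $n^{\underline k}=n(n-1)\cdots(n-k+1)$. For $f$ of degree at most $N$ put
$T_Nf=\sum_kN^kf_k/N^{\underline k}$.

\begin{lemma}[Laffey \cite{La}]\label{Llaf}
Let $f$ have constant term $1$, and suppose that $x=-\theta\log T_Nf\geq0$. Then
$f$ has a chain with $r_{nj}=n^{\underline{n-j}}N^{j-n-1}x_{n+1-j}$.
\end{lemma}

\begin{proof}
Put $g=T_Nf$ and $P_n=\sum_kn^{\underline k}N^{-k}g_k$. Then $P_0=1$ and $P_N=f$.
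Newton's identity $kg_k=-\sum_{l\geq1}x_lg_{k-l}$ gives
\[
P_n-P_{n+1}=-\sum_kkn^{\underline{k-1}}N^{-k}g_k
=\sum_{l=1}^{n+1}n^{\underline{l-1}}N^{-l}x_lP_{n+1-l}.\qedhere
\]
\end{proof}

\subsection{Stability of positive loop series}

Since $T_Nf\to f$, we need a condition under which $-\log f\geq0$ survives
perturbation. Let $F\in\hR$ have constant term $1$, and put $L=-\log F$, $h=1/F$.
Assume that for some $\alpha_i>0$
\begin{equation}\label{R1}
L\geq-\log(1-\alpha_iw_i)\qquad(0\leq i\leq q).
\end{equation}
Then $h\geq0$. For $g\in R_n$ let $\|g\|$ be the infimum of all $C$ for which some
$\bar g\in R_n$ satisfies $\bar g\pm g\geq0$ and $\bar gh\leq Ch$. For $g\in\hR$
put $\|g\|_\rho=\sum_n\rho^n\|g_n\|$. These seminorms are submultiplicative,
because $2(\bar g\bar k\pm gk)=(\bar g+g)(\bar k\pm k)+(\bar g-g)(\bar k\mp k)$.
We have
\begin{equation}\label{dom}
\pm gh\leq\|g\|_1h,\qquad\text{and}\qquad\pm gh\leq\|g\|_1(h-1)\text{ if }g_0=0 .
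\end{equation}
If $g\geq0$, $g_0=0$ and $-\log(1-g)\leq L$, then $(1-g)h\geq0$, and so
\begin{equation}\label{one}
\|g_n\|\leq1\quad\text{for all }n .
\end{equation}
In particular $\|w_i\|\leq1/\alpha_i$, and polynomials have finite norm. We call
$F$ \textbf{regular} if \eqref{R1} holds and, for some constant $C$,
\begin{equation}\label{R2}
h-1\leq C\,\theta L .
\end{equation}

\begin{lemma}\label{Lstab}
Let $F$ be regular, $\rho>1$ and $\|F\|_\rho<\infty$. There are $s\in\,]1,\rho[$
and $\varepsilon_0>0$ such that every $G\in\hR$ with constant term $1$ and
$\|G-F\|_\rho<\varepsilon_0$ satisfies
\[
-\log G\geq L^{[1/s]},\qquad(\|e\|_\rho+e)/G\geq0\quad\text{whenever }
\|e\|_\rho<\infty .
\]
\end{lemma}

\begin{proof}
We have $\|F^{[s]}-F-(s-1)\theta F\|_1=O((s-1)^2)$ as $s\downarrow1$, and
$-h\,\theta F=\theta L$. By \eqref{dom} and \eqref{R2},
\[
K:=h(F-G^{[s]})\geq\Bigl(\frac{s-1}C-O((s-1)^2)-\varepsilon_0\Bigr)(h-1)\geq0
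\]
for suitable $s$ and $\varepsilon_0$. Now $1/G^{[s]}=h/(1-K)$. Hence
$-\log G^{[s]}\geq L$, and $(\|e\|_\rho+e^{[s]})/G^{[s]}\geq0$ by \eqref{dom}.
Rescale by $1/s$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

The theorem is trivial for scalar $B$, and it passes to direct sums. We may
therefore take the eigenvalues of $B$ as knots, with $q\geq1$, and assume that
\eqref{mass} is positive between any two adjacent knots. In this section
positivity refers to the \emph{coefficient cone}.

\subsection{Time functions}

Given integers $m_i\geq1$, let $V$ be the space of polynomials in indeterminates
$w_0,\dots,w_q$ of degree at most $m_i$ in $w_i$. We also regard them as elements
of $R$. For $G\in V$ with constant term $1$ expand
$-\log G=\sum c_{i,n}w_i^n+\sum c_{i,k,l}w_{i-1}^kw_i^l$ in the basis
\eqref{basis}. The \textbf{time functions} of $G$ are the entire functions
\[
\Theta_i(\tau)=m_i+\sum_{n\geq1}\frac{c_{i,n}\tau^n}{(n-1)!},\qquad
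\Lambda_i(\tau_1,\tau_2)=\sum_{k,l\geq1}
\frac{c_{i,k,l}\,\tau_1^{k-1}\tau_2^{l-1}}{(k-1)!\,(l-1)!}.
\]
Thus $-\log G\geq0$ if and only if all their Taylor coefficients are
non-negative. The linear map
\[
S_cG=\prod_i(1-cw_i)^{m_i}\;G\Bigl(\frac{w_0}{1-cw_0},\dots,\frac{w_q}{1-cw_q}\Bigr)
\]
of $V$ has inverse $S_{-c}$. It multiplies $\Lambda_i$ by $e^{c(\tau_1+\tau_2)}$,
by the binomial series. It multiplies $\Theta_i$ by $e^{c\tau}$, since
$\Theta_i=\sum_je^{\gamma_j\tau}$ when the atomic part of $G$ is
$\prod_{j=1}^{m_i}(1-\gamma_jw_i)$. All this remains true with complex
coefficients and complex $c$.

The time functions of a pair are those of $f^{A,B}$, with $m_i$ the multiplicity
of $t_i$. They add under direct sums, $\Theta_i=\tr\exp(\tau A_{t_i})$, and
$S_cf^{A,B}=f^{A+c,B}$. For a hermitian pair, \eqref{beta} and \eqref{dens} give
\[
\Lambda_i(\tau_1,\tau_2)=(t_i-t_{i-1})\int e^{(\tau_1+\tau_2)s}\,
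\sigma\Bigl(\frac{\tau_1t_{i-1}+\tau_2t_i}{\tau_1+\tau_2},s\Bigr)ds
\qquad(\tau_1,\tau_2>0).
\]
For our pair this is at least a positive constant times
$e^{-(\tau_1+\tau_2)\|A\|}$. So $\Lambda_i>0$ on the closed quadrant.

\subsection{An invisible summand}

Let $\Gamma$ be the list of nine exponents in
\[
\sum_{\gamma\in\Gamma}e^{\gamma\tau}=(1+2^{1-\tau}\cos\pi\tau)^2 .
\]
One exponent is $0$ and the others have negative real part. The sum is
non-negative and vanishes at $\tau=1$. We choose three constants in turn.
\begin{enumerate}
\item $r>\|A\|+2$. Then $\tr\exp(\tau A_{t_i})+2e^{-r\tau}\cos\pi\tau>0$ for
$\tau\geq0$.
\item $a$ is so large that it exceeds $r+\pi$, all absolute row sums of $A$, and
$|a+\gamma|$ for all $\gamma\neq0$ in $\Gamma$.
\item $\varepsilon>0$ satisfies $|a+\gamma|+(q+1)\varepsilon<a$ for these $\gamma$.
\end{enumerate}
Let $B^\circ=\diag(t_0,\dots,t_q)$ and $A^\circ=a+\varepsilon J$, where all
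entries of $J$ are $1$. Define
\[
(\tilde A,\tilde B)=(A,B)\oplus\bigoplus_{\gamma\in\Gamma}(A^\circ+\gamma,B^\circ)
\oplus(-r+i\pi,B^\circ)\oplus(-r-i\pi,B^\circ).
\]
The nine middle summands cancel in the trace of the exponential, so
\begin{equation}\label{phit}
\phi^{\tilde A,\tilde B}(z)=\phi^{A,B}(z)-2e^{-r}\sum_ie^{-zt_i}.
\end{equation}
From now on $m_i$ is the multiplicity of $t_i$ in $\tilde B$. The polynomial
$\tilde f=f^{\tilde A,\tilde B}\in V$ is real. By the choice of $\Gamma$ and $r$,
its time functions are strictly positive for non-negative arguments.

\begin{lemma}\label{Lhigh}
There is $n_0$ such that for all $G\in V$ near $\tilde f$ with constant term $1$,
all coefficients of $-\log G$ in the basis \eqref{basis} of degree $n\geq n_0$ are
strictly positive.
\end{lemma}

\begin{proof}
Put $v_i=w_i/(1-aw_i)$, $Z=\varepsilon\sum_iv_i$ and
\[
F=f^{A^\circ,B^\circ}=(1-Z)\prod_i(1-aw_i).
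\]
Then $L=-\log F\geq Z^2/2-\sum_i\log(1-aw_i)$. So all basis coefficients of $L$
are strictly positive, and \eqref{R1} holds with $\alpha_i=a$. Since
$\varepsilon v_i/(1-Z)\leq1/(1-Z)$, we have
$h=\prod_i(1+av_i)/(1-Z)\leq C/(1-Z)$. Therefore
\[
h-1\leq\frac{CZ}{1-Z}\leq\frac{C\,\theta Z}{1-Z}\leq C\,\theta L,
\]
and $F$ is regular.

The quotient $g=\tilde f/F$ belongs to the remaining summands, whose absolute row
sums are less than $a$. As $\|w_i\|\leq1/a$, the loop series shows that
$\|\log g\|_\rho<\infty$ for some $\rho>1$. Hence $\|1/g\|_\rho<\infty$, and Lemma
\ref{Lstab} applies to $G/g=F+(G-\tilde f)/g$. By \eqref{dom} and \eqref{R2} we
also have $(\log g)_n\leq C\rho^{-n}h_n\leq C'n\rho^{-n}L_n$. Together,
\[
(-\log G)_n\geq(s^{-n}-C'n\rho^{-n})L_n,
\]
and $s<\rho$.
\end{proof}

\begin{lemma}\label{Lshift}
There are $c_0$ and a neighborhood of $\tilde f$ in $V$ such that
$-\log S_cG\geq0$ for all $c\geq c_0$ and all $G$ in this neighborhood with
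constant term $1$.
\end{lemma}

\begin{proof}
We treat $\Lambda_i$; the case of $\Theta_i$ is the same in one variable. By Lemma
\ref{Lhigh}, the Taylor polynomials of $\Lambda_i$ for $\tilde f$ eventually
increase on the quadrant and are positive outside a fixed compact subset. They
converge locally uniformly to a positive function. So one of them, of a degree
$n\geq n_0$, is at least $2\delta(1+\tau_1+\tau_2)^n$ with $\delta>0$.

For $G$ near $\tilde f$ the corresponding Taylor polynomial
$P=\sum p_{\mu\nu}\tau_1^\mu\tau_2^\nu$ has bounded coefficients and is at least
$\delta(1+\tau_1+\tau_2)^n$. The remainder has non-negative coefficients. We now
argue as P\'olya \cite{Po}. The coefficient of $\tau_1^k\tau_2^l$ in
$e^{c(\tau_1+\tau_2)}P$ is $c^{k+l}/(k!\,l!)$ times
\[
\sum p_{\mu\nu}\frac{k^{\underline\mu}\,l^{\underline\nu}}{c^{\mu+\nu}}
=P\Bigl(\frac kc,\frac lc\Bigr)+O\Bigl(\frac1c\Bigl(1+\frac{k+l}c\Bigr)^n\Bigr).
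\]
This is positive for large $c$, uniformly in $k$, $l$ and $G$.
\end{proof}

\subsection{Counting the states}

Let $D=\sum_im_i$ and $N=\lceil c^{2D+1}\rceil$. As operators on the finite
dimensional space $V$ we have $S_{\pm c}=O(c^D)$ and $T_N=1+O(1/N)$. Hence
\[
S_{-c}T_NS_c\tilde f\to\tilde f\qquad(c\to\infty).
\]
For large $c$, Lemma \ref{Lshift} gives $-\log T_NS_c\tilde f\geq0$. By Lemmas
\ref{Llaf} and \ref{Lmat} there is a Markov pair $(A'',B'')$ with
$f^{A'',B''}=S_c\tilde f$, that is,
\[
p^{A'',B''}\prod_i(\lambda+t_iz)^{m_i}=p^{\tilde A+c,\tilde B}\prod_i(\lambda+t_iz)^{n_i}.
\]
Here the multiplicity $n_i$ of $t_i$ in $B''$ is $O(N^5)$, so it grows at most
polynomially in $c$. Sum $e^{\lambda-c}$ over the zeros $\lambda$ of both sides
and use \eqref{phit}:
\[
\phi^{A,B}(z)=\phi^{A''-c,B''}(z)+\sum_i\kappa_ie^{-zt_i},\qquad
\kappa_i=2e^{-r}-(n_i-m_i)e^{-c}.
\]
For large $c$ all $\kappa_i$ are positive. The direct sum of $(A''-c,B'')$ and the
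one-dimensional pairs $(\log\kappa_i,t_i)$ is the required Markov pair. \qed

\section{Proof of Theorem \ref{T2}}

\subsection{Necessity and first reductions}

Linear factors contribute only atoms to \eqref{mu}, so (2) implies (1).

Assume (1). Take Laplace transforms at $\tau z$ and compare the resulting
exponential sums in $\tau$. This shows that $p^{A,B}$ and $p^{A',B'}$ agree after
all complex linear factors are removed from both. Now $p^{A',B'}$ is the product
of the polynomials of the irreducible diagonal blocks of $A'$. For real $z$ the
Perron root of such a block of $A'-zB'$ is simple, has the largest real part, and
dominates the diagonal entries. It is analytic in $z$. If it is affine, then $B'$
is scalar on the block and all factors of the block are linear. Otherwise it
remains a zero after the linear factors are removed. Since the linear factors of
$p^{A,B}$ are real, (3) follows.

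It remains to deduce (2) from (3), and we may treat each factor separately. We use
the theorem of Helton and Vinnikov \cite{HV}, see also \cite{LPR}: a real
polynomial of total degree $d$, monic of degree $d$ in $\lambda$, with only real
zeros $\lambda$ for each real $z$, equals $p^{A,B}$ for a real symmetric $A$. If
the largest eigenvalue of $A-zB$ is affine in $z$, then $B$ is scalar and all
factors are linear. Otherwise we split off the linear factors, which come from
one-dimensional Markov pairs, and apply the theorem again. After adding a constant
to $A$ we may thus assume:
\begin{quote}
$A>0$, the matrices $A$ and $B$ have no common eigenvector, and the eigenvalues
$\lambda_1(z)\geq\dots\geq\lambda_d(z)$ of $A-zB$ satisfy
$\lambda_1(z)>\lambda_2(z)$ for all real $z$.
\end{quote}
In the rest of this section positivity refers to the \emph{measure cone}.

Let $t_0<t_q$ be the extreme eigenvalues of $B$. The top eigenvector of $A-zB$ is
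never an eigenvector of $B$. By second order perturbation theory and the
variational principle,
\begin{equation}\label{strict}
\lambda_1''(z)>0,\qquad A_t<\lambda_1(z)+tz\quad\text{for each eigenvalue $t$ of }B.
\end{equation}
For $t_0<x<t_q$ put $Y(x)=\min_z(\lambda_1(z)+xz)$. The minimum is attained at a
unique point $z_x$. The function $Y$ is strictly concave, $0<Y\leq\|A\|$, and
$\sigma(x,\cdot)$ is supported in $[0,Y(x)]$.

The gap $\lambda_1-\lambda_2$ may close as $z\to\pm\infty$. We therefore first
divide out the lower branches at infinity, show that the quotient is regular, and
then restore these branches one by one.

\subsection{The branches at infinity}

We describe the left end $t_0$ and normalize $t_0=0$. The right end is treated in
the same way after $(B,z)\mapsto(-B,-z)$, and its objects carry a prime.

Let $d_0$ be the multiplicity of $t_0$. By Rellich's theorem, applied to $B-A/z$,
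the $d_0$ largest eigenvalues for large positive $z$ are convergent real series
\[
u_j(z)=a_j+\kappa_j/z+\cdots,\qquad u_1>u_2\geq\dots\geq u_{d_0},
\]
with analytic unit eigenvectors $\xi_0+\xi_1/z+\cdots$. One finds $B\xi_0=0$,
$B\xi_1=(A-a_j)\xi_0$ and $\kappa_j=\langle B\xi_1,\xi_1\rangle$. Hence $a_j>0$,
and $\kappa_j>0$ because $\xi_0$ is not a common eigenvector.

\begin{lemma}\label{Lbranch}
For small $\beta>0$, the map $z\mapsto v=u_j(z)+\beta z$ is conformal from the
exterior of a Jordan curve, on which $|z|\sim\sqrt{\kappa_j/\beta}$, onto the
complement of an interval $[v_j^-,v_j^+]\subset\,]0,\infty[$. If $z_j(v)$ is its
inverse, then
\[
\tilde u_j(y):=u_j(z_j(1/y))=\sum_{n\geq0}\tilde u_{j,n}y^n,\qquad
\tilde u_{j,n}\asymp(n+1)^{-3/2}(v_j^+)^n,
\]
with positive constants depending on $\beta$. Moreover $v_1^+=Y(\beta)>v_j^+$ for
$j\geq2$.
\end{lemma}

\begin{proof}
Put $z=\zeta\sqrt{\kappa_j/\beta}$. Then $v=a_j+\sqrt{\kappa_j\beta}\,J(\zeta)$
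with $J(\zeta)=\zeta+\zeta^{-1}+O(\sqrt\beta|\zeta|^{-2})$. As $\beta\to0$, the
real analytic function $\im J/\im\zeta$ tends to $1-|\zeta|^{-2}$ in $C^1$ on
$|\zeta|\geq\frac12$. So it vanishes on a Jordan curve near the unit circle and is
positive outside. The curve is mapped onto a real interval, and the argument
principle gives conformality. The end points are the images of the two real points
of the curve, where $J'=0\neq J''$. Therefore
$\im z_j(s+i0)\asymp\sqrt{(v_j^+-s)(s-v_j^-)}$ on the interval. On the curve
$\im u_j=-\beta\im z$, so Cauchy's formula gives
\[
\tilde u_{j,n}=\frac\beta\pi\int_{v_j^-}^{v_j^+}s^{n-1}\im z_j(s+i0)\,ds\qquad(n\geq1).
\]
This proves the estimate. Finally, $v_j^+$ is the minimum of $u_j(z)+\beta z$ on a
fixed half-line on which all $u_j$ are convex and $u_1=\lambda_1$.
\end{proof}

Fix a small $\beta$. As knots we take the eigenvalues of $B$ together with
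$t_1=t_0+\beta$ and $t_{q-1}=t_q-\beta$. Write
\[
U=w_0,\quad y=w_1,\quad r=1/Y(t_1),\qquad U'=w_q,\quad y'=w_{q-1},\quad r'=1/Y(t_{q-1}),
\]
and put $\Pi_j=1-\tilde u_j(y)U$, and likewise $\Pi_j'$. For $0<i<q$ choose
$\alpha_i\in\,]0,Y(t_i)[$, larger than all eigenvalues of $A_{t_i}$ if $t_i$ is an
eigenvalue of $B$. This is possible by \eqref{strict}. Put $\alpha_0=a_1$,
$\alpha_q=a_1'$, and
\[
f=f^{A,B}\prod_{0<i<q}(1-\alpha_iw_i),\qquad
F=f\Big/\Bigl(\prod_{j\geq2}\Pi_j\prod_{j\geq2}\Pi_j'\Bigr).
\]
\emph{It suffices to find a chain for $f$.} Indeed, Lemma \ref{Lmat} then gives
(2), after adding one-dimensional pairs $(0,t)$ to clear denominators.

Let $\tilde\cA\subset\hR$ be the ring generated by $R$ and the real power series
in $y,y'$ that converge near the closed bidisc $|y|\leq r$, $|y'|\leq r'$. Its
elements are holomorphic functions of $(\lambda,z)$ where all $w_i$ are finite and
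$(y,y')$ lies in the bidisc. Let $\cA$ be the subring of elements whose atomic
parts at $t_1$ and $t_{q-1}$ are polynomials. It contains $\Pi_j$ and $\Pi_j'$ for
$j\geq2$.

For $j\geq2$ consider the branch $\lambda=\tilde u_j(y)$, $z=z_j(1/y)$, where
$|y|\leq r$. On it $\tilde u_j=a_j+O(\sqrt\beta)$, and $w_i=O(\sqrt\beta)$ for
$i\geq2$. So each $g\in\tilde\cA$ has a restriction $g|_j$ to the branch, which is
a power series in $y$ of radius greater than $r$. For $i\geq2$ the series $w_i|_j$
is divisible by $y$. We claim that
\begin{equation}\label{div}
g-g|_j\in\Pi_j\tilde\cA .
\end{equation}
Indeed, $U-U|_j=-\Pi_j/\tilde u_j$, and for $i\geq2$
\begin{equation}\label{divw}
w_i-w_i|_j=\Pi_j\cdot\Bigl(\frac{t_i}\beta-1\Bigr)(\lambda yw_i)\,\frac{w_i|_j}y,
\end{equation}
where $\lambda yw_i$ is a linear combination of $y$ and $w_i$. For a power series
in $y,y'$ take the difference quotient in $y'$.

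The function $\Pi_j$ vanishes to first order along its own branch and does not
vanish identically on a different one. Repeated use of \eqref{div} at both ends
therefore gives $F\in\tilde\cA$. The atomic parts of $\Pi_j$ and $\Pi_j'$ at $t_1$
and $t_{q-1}$ equal $1$, so $F\in\cA$.

Let $\hR_*\subset\hR$ consist of the series in $w_1,\dots,w_q$, that is, the series
whose measures vanish on $[t_0,t_1[$. Then
\begin{equation}\label{Fstar}
F=\Pi_1F_*\qquad\text{with }F_*\in\hR_* .
\end{equation}
To see this, apply \eqref{div} for $j=1$ on a small bidisc. It shows that $F/\Pi_1$
is a polynomial in the $w_i$ with coefficients convergent near $y=y'=0$. For large
$|z|$ it has no pole along $\lambda=0$, because $f$ has a pole of order at most
$d_0$ there and $\Pi_1\cdots\Pi_{d_0}$ has one of order exactly $d_0$. By Cauchy's
formula its homogeneous components have no such pole either. Hence they involve no
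basis element containing $U$.

As before, put $L=-\log F$ and $h=1/F$. The measures of $\log\Pi_j$ live on
$[t_0,t_1[$. So \eqref{Fstar} and its mirror image give
\begin{equation}\label{Lsplit}
L=-\log\Pi_1-\log\Pi_1'+(\text{the part of $-\log f$ on }[t_1,t_{q-1}]).
\end{equation}
All three terms are non-negative, by Lemma \ref{Lbranch} and Proposition
\ref{P1}, and \eqref{R1} holds. We use the seminorms attached to this $F$. For
$K\geq1$ put
\[
\cN(K,\varepsilon)=\{y^Ke+y'^Ke':\ e,e'\in\hR,\ \|e\|_\rho<\varepsilon,\
\|e'\|_\rho<\varepsilon\}.
\]

\begin{lemma}\label{Ltail}
Let $g\in\cA$. If $\rho>1$ is close enough to $1$, then $\|g\|_\rho<\infty$, and
for all $K,\varepsilon$ we have $\sum_{k>n}g_k\in\cN(K,\varepsilon)$ for large $n$.
\end{lemma}

\begin{proof}
By \eqref{one}, \eqref{Lsplit} and Lemma \ref{Lbranch},
\begin{equation}\label{Uy}
\|Uy^k\|\leq1/\tilde u_{1,k}\leq C(k+1)^{3/2}r^k,
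\end{equation}
and similarly for $U'y'^k$. Also $yw_i=U\cdot\lambda yw_i\in UR_1$ for $i\neq1$, and
similarly for $y'$. Consider a monomial with exponents $k,l$ in $y,y'$ and bounded
exponents in the other letters. Unless it is a pure power of $y$ or $y'$, its norm
is therefore at most $C(k+1)^{3/2}(l+1)^{3/2}r^kr'^l$. Now $g$ is a polynomial plus
a series of such monomials that converges on a larger bidisc. In every term of
large degree $k>K$ or $l>K$, and we may factor out $y^K$ or $y'^K$.
\end{proof}

\subsection{Regularity of $F$}

\begin{lemma}\label{Lest}
Let $E=-\theta\log f$, and let $I\subset\,]t_0,t_q[$ be a compact interval.
Uniformly for $n\geq2$ and for $x\in I$ different from the knots,
\[
\nu_{E_n}(x)\asymp\sqrt n\,Y(x)^n,\qquad\nu_{(1/f)_n}(x)\leq C\sqrt n\,Y(x)^n .
\]
\end{lemma}

\begin{proof}
The zeros defining $\sigma(x,s)$ are the solutions of $\lambda_j(z)+xz=s$ and their
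non-real counterparts. Let $k$ be the number of $b_i<x$, and let $s$ be slightly
less than $Y(x)$. Then $\lambda_j(z_x)+xz_x<s$ for $j\geq2$. The function
$\lambda_j(z)+xz$ tends to $+\infty$ as $z\to+\infty$ if $j\leq k$, and as
$z\to-\infty$ if $j\leq d-k$. This gives $d-2$ real zeros, counted with
multiplicity. The other two come from the holomorphic extension of $\lambda_1$ near
$z_x$. Since $\lambda_1''>0$, we obtain $\sigma(x,s)\asymp\sqrt{Y(x)-s}$, uniformly
in $x\in I$. As \eqref{mass} is bounded, \eqref{dens} yields the first estimate.

For the second, fix $x\in I$ and put $\ell(t)=\lambda_1(z_x)+tz_x$. This is the
tangent to $Y$ at $x$, and it is positive on $[t_0,t_q]$. For $g\geq0$ of degree $n$
let $m(g)$ be the value of $g$ at $(\lambda_1(z_x),z_x)$, and let
$D(g)=\sup_t\ell(t)^{2-n}\nu_g(t)$. If $g,g'\geq0$ have degrees $k\geq2$ and $n-k$,
and $g$ has no atoms, then
\begin{equation}\label{Dm}
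D(gg')\leq\frac{n-1}{k-1}D(g)\,m(g').
\end{equation}
By iteration and integration it suffices to check this for $g'=(\lambda+tz)^{-1}$.
By \eqref{beta}, the density of $gg'$ at $u>t$ is
\[
k(u-t)^{k-1}\int_u^{t_q}\frac{\nu_g(v)\,dv}{(v-t)^k}\leq\frac k{k-1}D(g)
\frac{\ell(u)^{k-1}}{\ell(t)},
\]
as the substitution $v\mapsto\ell(v)/(v-t)$ shows. The case $u<t$ is symmetric.

All constants below are uniform in $x\in I$. Let $E_k^*$ be $E_k$ without its atoms.
Then $D(E_k^*)\leq C\sqrt k$. On a slightly larger interval than $I$ this follows
from the first estimate and $Y\leq\ell$. Outside it, $Y\leq\vartheta\ell$ with
$\vartheta<1$, and $\nu_{E_k}\leq Ck^2Y^{k-2}$.

At the point $(\lambda_1(z_x),z_x)$ the eigenvalues of $AW$ lie in $]0,1]$, the
eigenvalue $1$ is simple, and $\alpha_iw_i<1$ for $0<i<q$. Hence
$m((1/f)_n)\leq C$.

Write $1/f=QT$, where $Q=\exp\sum_{k\geq2}E_k^*/k$ and $T$ is the product of the
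atomic parts of $1/f$. By \eqref{strict} and the choice of the $\alpha_i$, the
numbers $m(T_n)$ decay exponentially. We have $0\leq Q\leq1/f$ and
$nQ_n=\sum_kE_k^*Q_{n-k}$, so \eqref{Dm} gives
\[
D(Q_n)\leq C\sum_{k=2}^n\frac{\sqrt k}{k-1}\leq C'\sqrt n .
\]
Each monomial of $T_n$ is a pure power or contains a factor $w_iw_j$ with $i\neq j$.
Thus $D(T_n)\leq Cn\,m(T_n)$, and finally
\[
D((1/f)_n)\leq D(T_n)+\sum_{k=2}^n(n-k+1)D(Q_k)\,m(T_{n-k})\leq C\sqrt n .
\]
Since $\ell(x)=Y(x)$, this is the second estimate.
\end{proof}

\begin{proposition}
$F$ is regular.
\end{proposition}

\begin{proof}
We check \eqref{R2} for the atoms and for the densities. The atomic part of $F$ at
$t_i$ is $1-\alpha_iw_i$ times finitely many factors $1-aw_i$ with $0<a<\alpha_i$.
So the atom of $h_n$ is $O(\alpha_i^n)$, while that of $nL_n$ is at least
$\alpha_i^n$. On $[t_1,t_{q-1}]$ we use $h\leq1/f$, \eqref{Lsplit} and Lemma
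\ref{Lest}.

It remains to consider $[t_0,t_1[$, the right end being symmetric. Formula
\eqref{divw} for $j=1$ shows that $1/F_*$ is the sum of a formal series in $y$ and an
element of $\Pi_1\hR_*$. By \eqref{Fstar}, the parts of $h-1$ and of $\theta L$ on
$[t_0,t_1[$ therefore have the form
\[
\frac U{\Pi_1}\sum_{n\geq0}\gamma_ny^n\qquad\text{and}\qquad
\frac U{\Pi_1}\sum_{n\geq0}(n+1)\tilde u_{1,n}y^n .
\]
The density of $Uy^n$ has left limit $n/\beta$ at $t_1$, and that of $U^ky^l$ has left
limit $0$ for $k\geq2$. By Lemmas \ref{Lest} and \ref{Lbranch}, for $n\geq1$,
\[
\gamma_n=\frac\beta n\,\nu_{h_{n+1}}(t_1-)\leq Cn^{-1/2}Y(t_1)^n\leq C'(n+1)\tilde u_{1,n}.
\]
Since $\tilde u_{1,0}>0$ and $U/\Pi_1\geq0$, this proves \eqref{R2}.
\end{proof}

\subsection{Rich chains}

Let $\rho>1$ with $\|F\|_\rho<\infty$. We call a chain \textbf{rich} if
$1+e\in\sum_{j=0}^NR_+P_j$ for all $e\in R$ with $\|e\|_\rho<1$. Every extension of a
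rich chain is rich.

We use the archimedean representation theorem of Stone, Krivine, Kadison and Dubois,
see \cite[Section 6]{BSS}. Let $S\subset R$ be a semiring containing $[0,\infty[$ with
$R=\mathbb Z+S$. Let $M\subset R$ satisfy $1\in M$, $M+M\subset M$ and $SM\subset M$.
If $\chi(H)>0$ for every ring homomorphism $\chi:R\to\mathbb R$ that is non-negative
on $M$, then $H\in M$.

\begin{lemma}\label{Lrich}
Every $G\in R$ with constant term $1$ and $\|G-F\|_\rho<\varepsilon_0$ has a rich
chain.
\end{lemma}

\begin{proof}
For large $N$, Lemma \ref{Lstab} applies to $T_NG$. So Lemma \ref{Llaf} gives a chain
in which $r_{nj}$ is homogeneous of degree $n+1-j$, with a positive atom at every
knot. Put $M=\sum_{j<N}R_+P_j+RG$. The chain relations show that
$(1-\delta w_i)P_j\in M$ for small $\delta>0$. Hence $SM\subset M$ for the semiring
$S$ generated by $R_+$ and the $1-\delta w_i$. We have $R=\mathbb Z+S$, since the
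elements $g$ with $n\pm g\in S$ for some integer $n$ form a subring that contains the
constants and the $w_i$.

Let $\chi$ be non-negative on $M$. Then $\chi(G)=0$, so some $\chi(w_i)$ is positive.
Hence all $\chi(r_{nj})$ are positive, and $\chi(P_n)\geq\chi(r_{n0})>0$ for $n<N$.
The polynomials $\varphi_n(s)=\chi(P_n^{[s]})$ satisfy
\[
\frac{\varphi_{n+1}(s)}{\varphi_n(s)}=1-\sum_{j\leq n}s^{n+1-j}\chi(r_{nj})
\frac{\varphi_j(s)}{\varphi_n(s)} .
\]
By induction on $n$, this quotient is strictly larger for $0\leq s<1$ than for $s=1$.
So $\varphi_N>0$ on $[0,1[$. By Pringsheim's theorem the series
$1/\varphi_N(s)=\sum_ns^n\chi((1/G)_n)$, whose coefficients are non-negative,
converges there. Letting $s\uparrow1$, we see that $\chi(g)\geq0$ for every $g\in R$
with $g/G\geq0$.

Now let $H=1+e$ with $\|e\|_\rho<1$. Lemma \ref{Lstab} gives $H/G\geq0$ and
$\chi(H)\geq1-\|e\|_\rho>0$. Therefore
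\[
H=\sum_{j<N}\xi_jP_j+\eta G,\qquad\xi_j\in R_+,\quad\eta\in R .
\]
Let $k$ be the degree of $\eta$. Substitute $P_j=G+\sum_{j\leq n<N}\sum_lr_{nl}P_l$
repeatedly, until the $\xi_j$ contain only terms of degree greater than $k$. This adds
an element of $R_+$ to $\eta$, so the new $\eta$ is non-negative in degrees greater
than $k$. In the other degrees it agrees with $H/G$. Hence $\eta\in R_+$.
\end{proof}

\subsection{Restoring the branches}

We recover $f$ from $F$ by multiplying successively by
$\Pi_{d_0},\Pi_{d_0-1},\dots,\Pi_2$, and then by the factors of the right end in the
same order. We describe a step at the left end. The argument allows any number of
factors of the other end to be present, so it covers the right end as well.

Let $\Pi=\Pi_j$ be the next factor. Write the current product as $\Phi=\Psi\Pi^{m-1}$,
where $m\geq1$ and $\Psi\in\cA$ is $F$ times the restored factors different from $\Pi$.

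\begin{lemma}\label{Lsign}
$\Psi|_j(y)<0$ for $0<y\leq r$.
\end{lemma}

\begin{proof}
At these points $\lambda>0$, and $z$ is real and large because $\beta$ is small. Near
them $f$ is $\prod_{i\leq d_0}(\lambda-u_i(z))$ times a positive function; here we use
$\alpha_1r<1$. The factors of the right end are close to $1$. Up to a positive factor,
$\Psi|_j$ is therefore the product of the following terms.
\begin{itemize}
\item For $i=1$, the negative term $u_j(z)-u_1(z)$.
\item For $u_i<u_j$, the positive term $u_j(z)-u_i(z)$.
\item For $u_i=u_j$, the limit of $(\lambda-u_j(z))/(\lambda-\tilde u_j(y))$. At fixed
$y$ this limit is $1+\beta^{-1}du_j/dz>0$.
\item For $i\geq2$ and $u_i>u_j$, the quotient
$(u_j(z)-u_i(z))/(\tilde u_j(y)-\tilde u_i(y))$.
\end{itemize}
In the last case $z_i(v)<z_j(v)$, since $z_i(v)$ is the largest real solution of
$u_i(z)+\beta z=v$. As $\tilde u_i(1/v)=v-\beta z_i(v)$, the quotient is positive.
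\end{proof}

Put $\omega_K=y^K+y'^K$. Let $k$ be the order of $\Psi|_j$ at $y=0$, and let $K_0>k$.
By Lemma \ref{Lsign}, for small $\delta>0$,
\[
-\tilde u_j\cdot(\Psi+\delta\omega_{K_0})|_j=y^kg(y)\qquad\text{with }g>0\text{ on }[0,r].
\]
By \eqref{div} there is $\Xi\in\cA$ with
\begin{equation}\label{bez}
\Xi\Pi-\Psi=\delta\omega_{K_0}+Uy^kg(y).
\end{equation}
These data do not depend on $\rho$, and there are finitely many steps. We now fix
$\rho>1$ so close to $1$ that Lemma \ref{Ltail} applies to $F$ and to all $\Pi$ and
$\Xi$. We also require that each $g$ has radius greater than $\rho^2r$ and is positive
on $[0,\rho^2r]$, with $r'$ in place of $r$ at the right end.

Let $\bar g$ be the Taylor polynomial of $g$ of degree $n$ plus
$C(y/(\rho^2r))^{n+1}$, where $C$ exceeds the sum of the absolute values of the terms
of $g(\rho^2r)$. For large $n$ the polynomial $\bar g$ is positive on $[0,\infty[$,
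and by \eqref{Uy}
\begin{equation}\label{gbar}
Uy^k(g-\bar g)\in\cN(K_0,\delta/4).
\end{equation}
By P\'olya's theorem \cite{Po}, $(1+y)^l\bar g(y)$ has non-negative coefficients for
some $l$.

Call a series $\Phi$ \textbf{good} if, for some $K$ and $\varepsilon$, every polynomial
in $\Phi+\cN(K,\varepsilon)$ has a rich chain. By Lemma \ref{Lrich}, $F$ is good.

\begin{lemma}\label{Lstep}
If the current product $\Phi$ is good, then so is $\Phi\Pi$.
\end{lemma}

\begin{proof}
Let $K,\varepsilon$ belong to $\Phi$. Put $K_1=\max(K,K_0)$ and, for small $\tau>0$,
\[
\eta=\tau(1+y)^l\omega_{K_1},\qquad
\Phi_1=\Psi\sum_{i=0}^{m-1}\Pi^{m-1-i}\eta^i+\eta^m\Xi .
\]
Then
\[
H:=(\Pi-\eta)\Phi_1-\Phi\Pi=\eta^m(\Xi\Pi-\Psi-\Xi\eta).
\]
Fix $\tau$ so small that $\Phi_1\in\Phi+\cN(K,\varepsilon/2)$ and
$\Xi\eta\in\cN(K_0,\delta/4)$. By \eqref{bez} and \eqref{gbar},
\begin{equation}\label{H}
H=\eta^mUy^k\bar g+\delta\eta^my^{K_0}(1+e)+\delta\eta^my'^{K_0}(1+e'),\qquad
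\|e\|_\rho,\|e'\|_\rho<\tfrac12 .
\end{equation}
The first term lies in $R_+$ by the choice of $l$. With $K_2=mK_1+K_0$ we have
$\eta^my^{K_0}\geq\tau^my^{K_2}$ and $\eta^my'^{K_0}\geq\tau^my'^{K_2}$. Split off these
two monomials in \eqref{H}. It follows that every element of
$H+\cN(K_2,\delta\tau^m/2)$ is a finite sum
\begin{equation}\label{sum}
\sum_i\xi_i(1+e_i),\qquad\xi_i\in R_+\text{ homogeneous of positive degree},\quad
\|e_i\|_\rho<1 .
\end{equation}
If the sum is a polynomial, we may discard all terms above a sufficiently high total
degree, and so take $e_i\in R$.

Now let $G$ be a polynomial in $\Phi\Pi+\cN(K_2,\varepsilon_2)$. Truncating $F$, $\Xi$
and the factors by Lemma \ref{Ltail}, we find polynomials
\[
\bar\Pi\in\Pi-\eta+\cN(K_2,\varepsilon_2),\qquad\bar\Phi\in\Phi_1+\cN(K_2,\varepsilon_2),
\]
where $1-\bar\Pi\in R_+$ has no constant term. If $\varepsilon_2$ is small enough,
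independently of $G$, then $\bar\Phi\in\Phi+\cN(K,\varepsilon)$, and the polynomial
$\bar H=\bar\Pi\bar\Phi-G$ lies in $H+\cN(K_2,\delta\tau^m/2)$. So $\bar\Phi$ has a rich
chain $P_0,\dots,P_N$, and $\bar H$ has the form \eqref{sum}. Therefore
\[
P_N-G=(1-\bar\Pi)P_N+\bar H
\]
is a combination of $P_0,\dots,P_N$ with coefficients in $R_+$ without constant term.
Thus $P_{N+1}=G$ extends the chain.
\end{proof}

By induction $f$ is good. Since $f$ is a polynomial, it has a chain. This completes the
proof of Theorem \ref{T2}. \qed

\section{Appendix: dimension three and reversible chains}

Let $A$ be real symmetric of size $3$, and let $b_1,b_2,b_3$ be distinct. If
$\Delta=a_{12}a_{13}a_{23}\geq0$, changing signs of coordinates gives a Markov pair. So
assume $\Delta<0$, and put
\begin{align*}
\mathcal D={}&a_{11}(b_2-b_3)+a_{22}(b_3-b_1)+a_{33}(b_1-b_2)\\
&+|\Delta|\Bigl(\frac{b_2-b_3}{a_{23}^2}+\frac{b_3-b_1}{a_{13}^2}-\frac{b_2-b_1}{a_{12}^2}\Bigr).
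\end{align*}

\begin{proposition}
The conditions of Theorem \ref{T2} hold if and only if $\mathcal D\neq0$. If
$\mathcal D=0$, no Markov pair with symmetric $A'$ satisfies $\psi^{A',B'}=\psi^{A,B}$.
\end{proposition}

\begin{proof}
The largest eigenvalue $\lambda$ of $A-zB$ is multiple exactly when
$\lambda-A+zB=vv^T$ for a real vector $v$. This means
$\lambda+zb_i=a_{ii}+|\Delta|/a_{jk}^2$ for $\{i,j,k\}=\{1,2,3\}$. These three equations
have a solution $(\lambda,z)$ if and only if $\mathcal D=0$.

Let $\mathcal D=0$ and move the solution to the origin. With $\ell_i=\lambda+zb_i$,
\[
p^{A,B}=\ell_1\ell_2\ell_3+v_1^2\ell_2\ell_3+v_2^2\ell_1\ell_3+v_3^2\ell_1\ell_2,\qquad
v_1v_2v_3\neq0 .
\]
A sum of two coprime forms of consecutive degrees is irreducible. So condition (3) fails.

Suppose that $\psi^{A',B'}=\psi^{A,B}$ with $A'$ symmetric. Exponentials of algebraic
germs with pairwise non-constant differences are linearly independent over the algebraic
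functions, as one sees by differentiating a shortest relation. On a real interval all
eigenvalues of both pencils are real, so eigenvalues that differ by constants cannot
cancel in the trace. Hence the two pencils have the same non-affine eigenvalue branches,
up to real additive constants. So some irreducible block of $A'-zB'$ has a non-affine
Perron root, and this root is a zero of $p^{A,B}(\lambda-c,z)$ for a real $c$ and all real
$z$. By irreducibility this polynomial divides that of the block. The Perron root is then
its largest zero, which is double for one real $z$. This contradicts the
Perron-Frobenius theorem.
\end{proof}

The generator of a reversible chain is diagonally similar to a symmetric matrix. Thus
Theorem \ref{T1} requires non-reversible chains, for example when all $a_{ij}=-1$ and
$B=\diag(0,2,1)$.

In \cite[Theorem 1]{DST} one has $b_1<b_3<b_2$. The two conditions there say that the
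third fraction in $\mathcal D$ is at most each of the other two, and that the first line
of $\mathcal D$ is non-negative. They imply $\mathcal D>0$. So for those pairs one Markov
chain gives the density at all temperatures.

\end{document}
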